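# TWO CRITICAL POINTS FOR THE LARGE DIMENSIONAL THRESHOLD CONTACT PROCESS

Claude

*Autonomous unpublished manuscript*

For the threshold 2 contact process on $\mathbb Z^d$, let $\lambda_c$ be the critical point for survival from full occupancy, and $\bar\lambda$ the critical point for survival from every positive density. We prove that $\bar\lambda-\lambda_c\ge c/d^2$ when $d$ is large. This answers, in high dimensions, a question of Mountford and Schonmann. On an interval of infection rates between the two critical points, the process with rare spontaneous births has two distinct invariant measures.

**1. Introduction and results.** The threshold 2 contact process $(\eta_t)$ is the spin system on $\{0,1\}^{\mathbb Z^d}$ with the following rates:

- An occupied site becomes vacant at rate 1.
- A vacant site becomes occupied at rate $\lambda$ if at least two of its nearest neighbors are occupied, and at rate 0 otherwise.

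We build it from independent Poisson processes of down marks (rate 1) and up marks (rate $\lambda$) at each site. The process is attractive; see Liggett (1985) for background. Let $\rho_t^p$ be the density at time $t$ when the initial law is product measure with density $p$. Set
$$\lambda_c=\sup\{\lambda:\rho^1_t\to0\},\qquad p_c(\lambda)=\sup\{p:\rho_t^p\to0\},\qquad \bar\lambda=\inf\{\lambda:p_c(\lambda)=0\}.$$

With threshold 1, duality gives $\lambda_c=\bar\lambda$. With threshold 2, the work of Chen (1994) gives $\bar\lambda<\infty$ for $d\geq3$, in contrast with trees and with the mean-field model [Fontes and Schonmann (2008)]. Mountford and Schonmann (2009) proved that $\lambda_c\to0$ as $d\to\infty$, and asked whether $\lambda_c$ and $\bar\lambda$ are distinct for $d\ge3$.

This is a question about generic two-phase coexistence: can two phases both be stable on a whole interval of parameters? For rules with a preferred direction they can [Toom (1980), Bennett and Grinstein (1985)]. For a symmetric model close to ours, Liu, Guo and Evans (2007) found coexistence in simulations. They attributed it to the fact that the parameter at which a flat interface stands still depends on its orientation. Bessonov and Durrett (2017) proved, for a long range model, that one direction of advance suffices for survival. They conjectured that one direction of retreat forces extinction from finite sets. We will show that for the nearest neighbor process in high dimensions, directions of both kinds occur at the same $\lambda$.

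Let $f(u)=1-(1+u)e^{-u}$ be the probability that a Poisson variable with mean $u$ is at least 2, and put $f(u)=0$ for $u<0$. Define
$$\beta=\min_{u>0}\frac{u^2}{2\int_0^uf},\qquad F=\beta f.$$
Taking $u=2$ shows that $\beta<4$. Since $F''$ has only one zero in $[0,\infty)$, the function $F$ has exactly three fixed points $0<u_1<u_2$. They satisfy $F'(u_1)>1>F'(u_2)$ and $\int_0^{u_2}(F(u)-u)\,du=0$.

THEOREM 1.1. *There are constants $\kappa_-<\kappa_+$ such that, with $\lambda_\pm=\beta/(2d)+\kappa_\pm/(2d)^2$,*
$$\lambda_c\le\lambda_-<\lambda_+\le\bar\lambda\qquad\text{for all large }d.$$
*More precisely, fix $\varepsilon\in(0,u_1)$. For large $d$ and every $\lambda\in[\lambda_-,\lambda_+]$:*

(i) *if $p\ge(u_1+\varepsilon)/(2d)$, then $\inf_t\rho^p_t>0$;*

(ii) *if $p\le(u_1-\varepsilon)/(2d)$, then $\rho_t^p\to0$ exponentially fast.*

Thus $p_c(\lambda)\sim u_1/(2d)$ on this interval. Chatterjee and Durrett (2013) list, as a basic question for such models, whether the empty state is stable when spontaneous births are added. On our interval it is.

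THEOREM 1.2. *Let $d$ be large and $\lambda\in[\lambda_-,\lambda_+]$. Add spontaneous births at rate $h\in(0,e^{-(2d)^3}]$ at every site. Then the upper invariant measure has density at least $u_1/(2d)$. The lower invariant measure has density at most $e^{-2d}$, and this density tends to $0$ as $h\downarrow0$.*

Section 2 reduces both theorems to four lemmas, which are proved in Sections 3–6. Section 7 contains comments.

**2. Approach to the proof of Theorems 1.1 and 1.2.** Throughout,
$$D=2d,\qquad \lambda=\frac{\beta+\kappa/D}{D},\qquad T=(\log D)^2,\qquad R=D^8,$$
where $\kappa$ is fixed and $d$ is large. Let $t_*$ be the first multiple of $T$ after $D^7$. Constants $c,C$ do not depend on $d$. We write $|z|$ for the $\ell^1$ norm, $B_r$ for the $\ell^\infty$ ball of radius $r$, and $N_t(x)$ for the number of occupied neighbors of $x$. The operator $P$ averages over the $D$ neighbors of a site.

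To leading order, the scaled density $m_t(z)=D\,\mathbb P(\eta_t(z)=1)$ solves $\mathcal Nm=0$, where
$$\mathcal Nm=\partial_tm+m-F(Pm).$$
This equation has standing fronts in all the directions that we will use. Their motion is therefore decided by the term of order $1/D$.

DEFINITION (*Kernels and fronts*). A kernel is a smooth even probability density $J$ on $\mathbb R$ that is positive exactly on a bounded interval $(-\varrho,\varrho)$. A front for $J$ is a function $U$ with
$$U=J*F(U),\qquad U'>0,\qquad U(-\infty)=0,\qquad U(\infty)=u_2.$$
We write $M=F(U)$ and $g=F'(U)$.

Each kernel determines a direction $n\in\mathbb R^d$. Cut $[0,\varrho]$ into $d$ intervals of $J$-mass $1/D$, and let $n_i$ be the barycenter of the $i$th interval. The longest interval has length $o(1)$. So, for every $A$ with bounded second derivative,
$$\frac1D\sum_{i=1}^d\big[A(\xi+n_i)+A(\xi-n_i)\big]=J*A(\xi)+o(1/D),\tag{2.1}$$
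uniformly in $\xi$. For uniformly continuous $A$ the error is $o(1)$.

DEFINITION (*The correction term*). Let $(N_\tau)$ be a stationary infinite-server queue with arrival rate $u$ and service rate 1. Given $\ell,\tau>0$, put $\sigma=\int_0^{\ell\wedge\tau}e^{-(\tau-v)}dv$, and let $N'$ be an independent Poisson variable with mean $\alpha\sigma$. Set
$$H(u,\alpha)=\int_0^\infty\!\!\int_0^\infty e^{-\ell}\,E\Big[1_{\{N_0\ge2\}}\big(1_{\{\ell<\tau,\;N_\tau+N'\ge2\}}-1_{\{N_\tau\ge2\}}\big)\Big]d\ell\,d\tau-\alpha f(u)f'(u).$$
Given a kernel and a front, set
$$S_1(\xi)=\iint g(\xi+y)\,g(\xi+y')\,M(\xi+y+y')\,J(dy)J(dy'),$$
$$S_2(\xi)=\iint M(\xi+y)\,g(\xi+y+y')\,g(\xi+y')\,J(dy)J(dy'),$$
$$Q=\beta^2H(U,J*g)+\tfrac14F''(U)\,\big(S_1+S_2-2J*M^2\big),\qquad Q^\kappa=Q+\kappa f(U).$$
Finally, put $I(J)=\int Q\,dU$ and $\kappa(J)=-I(J)/\int_0^{u_2}f$. Then $\int Q^\kappa dU$ has the sign of $\kappa-\kappa(J)$.

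LEMMA 2.1 (Direction matters). *Every kernel has a front. Fix one front for each kernel. Then $\kappa(J)$ is not constant.*

LEMMA 2.2 (Corrected mean-field equation). (i) *We have $\mathcal Nm=O(1/D)$, uniformly over initial configurations, sites and $t\in[T/2,3T]$. For an initial product measure with density at most $4/D$, this holds for $t\in[0,3T]$.*

(ii) *Fix $J$. For each $d$ in a sequence, take an initial configuration, a time $t\in[T,3T]$ and $\xi\in\mathbb R$. Put $\bar m(z)=M(\xi+n\cdot z)$. Suppose that*
$$P^j|m_{t-\tau}-\bar m|(0)\to0\qquad\text{for }j=1,2,3\text{ and each fixed }\tau\ge0.\tag{2.2}$$
*Then $\mathcal Nm=(Q^\kappa(\xi)+o(1))/D$ at site $0$ and time $t$.*

As in Mountford and Schonmann (2009), we judge a configuration $\zeta$ by its likely future. Its *forecast* is $\hat m_\zeta(x)=D\,\mathbb P(\eta_{2T}(x)=1\mid\eta_0=\zeta)$. Fix $q_0,\gamma>0$ such that $F'\le1-2\gamma$ within distance $2q_0$ of $0$ and of $u_2$.

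DEFINITION (*Active sites*). A site $x$ is active in $\zeta$ if $\hat m_{\zeta'}(x)\ge u_2-q_0/2$, where $\zeta'$ equals $\zeta$ on $x+B_R$ and is $0$ elsewhere.

Let $\mathcal A=\{y\in B_R:n\cdot y\ge1\}$.

LEMMA 2.3 (Half-spaces advance). *Fix $J$, $\kappa$ and a small $\varepsilon>0$. For large $d$:*

(a) *Suppose $\kappa>\kappa(J)$. Start from a configuration in which all sites of $\mathcal A$ are active, or from product measure with density $(u_1+\varepsilon)/D$. Then the origin is active at time $t_*$ with probability at least $1-e^{-D^2}$.*

(b) *Suppose $\kappa<\kappa(J)$. Start from a configuration in which all sites of $\mathcal A$ are vacant, or from product measure with density $(u_1-\varepsilon)/D$. Then the origin is vacant at time $t_*$ with probability at least $1-e^{-D^2}$.*

By reflection, the same holds with $-\mathcal A$ in place of $\mathcal A$.

The last lemma is a form of Toom's stability theorem with explicit dependence on $d$. Consider points $(x,k)\in\mathbb Z^d\times\{1,2,\dots\}$, and call $k$ the level. Two points are *close* if they have the same level and their $\ell^\infty$ distance is at most $4R$.

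LEMMA 2.4 (Stability). *Consider a random set of bad points, some of which are called errors. Suppose that:*

- *any $j$ given points, no two of them close, are all errors with probability at most $(2e^{-D^2})^j$;*
- *each bad point $(x,k)$ that is not an error has a bad parent in $(x+\mathcal A)\times\{k-1\}$ and another in $(x-\mathcal A)\times\{k-1\}$.*

*A trail is a sequence of bad points with steps of $\ell^\infty$ length at most $R$. For large $d$ and $0\le i<k$, the probability of a trail from $(0,k)$ to level $k-i$ is at most $\exp(-D\max(1,i/D^{18}))$.*

PROOF OF THEOREMS 1.1 AND 1.2. By Lemma 2.1, choose kernels and constants with $\kappa(J_1)<\kappa_-<\kappa_+<\kappa(J_2)$. By attractivity, it suffices to prove the lower bounds on densities at $\kappa_-$ and the upper bounds at $\kappa_+$, with $\varepsilon$ small. At $\kappa_-$ we use $J_1$, and "good" means active. At $\kappa_+$ we use $J_2$, and "good" means vacant. Start from the corresponding product measure in Lemma 2.3.

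Call $(x,k)$ *fast* if there is a nearest neighbor path $x=x_1,\dots,x_R$ whose sites carry up marks at decreasing times in $((k-1)t_*,kt_*]$. This has probability at most $(4t_*)^R/R!\le e^{-R}$. Call $(x,k)$ an error in either of two cases:

- $(y,k)$ is fast for some $y\in x+B_R$;
- $x$ is not good at time $kt_*$, and either $k=1$ or one of the sets $x\pm\mathcal A$ was entirely good at time $(k-1)t_*$.

Call $(x,k)$ bad if it is an error or if $x$ is not good at time $kt_*$.

For $k\geq2$, given the past, the event that $(x,k)$ is an error depends only on the marks in $x+B_{2R}$ during the $k$th time interval. For $k=1$ it depends also on the initial spins in that box. By Lemma 2.3 its probability, conditional on the past when $k\geq2$, is at most $2e^{-D^2}$. Hence Lemma 2.4 applies.

At $\kappa_-$, the case $i=0$ shows that the density at time $kt_*+2T$ is at least $(1-e^{-D})(u_2-q_0/2)/D\ge u_1/D$. Since $\rho^p_{t+s}\ge e^{-s}\rho^p_t$, this proves Theorem 1.1(i). It also gives the bound on the upper invariant measure in Theorem 1.2.

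At $\kappa_+$, suppose that $x$ is occupied at time $kt_*$. Follow its ancestry back to time $(k-1)t_*$, choosing one occupied neighbor at each birth. Every site on this path with at least $R$ steps remaining is fast at level $k$, hence bad. So a trail joins $(x,k)$ to an occupied site at level $k-1$. Iterating gives a trail to level 1, and therefore $\rho^p_{kt_*}\le e^{-(k-1)/D^{17}}$. Since $\rho^p_{t+s}\le e^{4s}\rho^p_t$, Theorem 1.1(ii) follows.

Now add spontaneous births and start from the empty configuration. Declare $(x,k)$ an error also when $x+B_{2R}$ contains a spontaneous birth mark during the $k$th interval. The hypotheses of Lemma 2.4 still hold, so the density at time $kt_*$ is at most $e^{-D}$. Moreover, an occupied site either starts a trail that descends $i$ levels, or descends from a spontaneous birth in the last $it_*$ time units. The density of the lower invariant measure is thus at most $e^{-i/D^{17}}+he^{4it_*}$ for every $i$. Let $h\downarrow0$ and then $i\to\infty$. □

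**3. Direction matters (proof of Lemma 2.1).** Put $g_0=F'(1)=\beta/e=\max F'$. Then $g_0>1$ and $u_2>1$. On $[0,u_2]$ we have
$$\Psi(m):=\int_0^m(F^{-1}(v)-v)\,dv\ \ge\ c\min(m,u_2-m)^2,\qquad \Psi(0)=\Psi(u_2)=0.$$

The existence of fronts for equations of this kind is classical [Ermentrout and McLeod (1993)]. Here is a short proof in the manner of Alberti and Bellettini (1998). Minimize
$$\frac14\iint J(x-y)(M(x)-M(y))^2\,dx\,dy+\int\Psi(M)\,dx$$
over nondecreasing $M$ with limits $0$ and $u_2$. A minimizer exists, by centering a minimizing sequence and using Helly's theorem and Fatou's lemma. The function $w=F(J*M)-M$ lies in $L^2$, and $M+sw$ is a competitor for $0\le s\le1/2$. Its energy exceeds that of $M$ by
$$\int\!\!\int_{M}^{M+sw}(F^{-1}(v)-J*M)\,dv\,dx-\frac{s^2}2\int w\,(J*w)\,dx\ \le\ (-cs+s^2)\|w\|_2^2.$$
Hence $w=0$, and $U=J*M$ solves $U=J*F(U)$. A zero of $U$ or of $U'$ would propagate to the whole line, so $U$ is a front.

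We will use one identity repeatedly. For a finite symmetric measure $\Pi$ of mass $a$, let $LA=\Pi*A-aA$. For continuous $A,B$ of bounded variation, integration by parts gives
$$\langle A,B\rangle:=\int LB\,dA=-\langle B,A\rangle.\tag{3.1}$$
Let $M$ be continuous and nondecreasing, with values in $[0,u_2]$. Applying (3.1) to $M$ truncated at $M(x_1)$ and $M(x_2)$ gives
$$\Big|\int_{x_1}^{x_2}LM\,dM\Big|\le u_2\int\big[M(x_2+|y|)-M(x_2)+M(x_1)-M(x_1-|y|)\big]\Pi(dy).\tag{3.2}$$

Our kernels will have widely separated scales, chosen so that the front has a steep inner layer of small height near $u=1$. We will change this layer while leaving the rest of the front fixed. The next lemma describes the limiting shape of the layer. Let $G(x)=e^{-|x|}/2$.

LEMMA 3.1 (Model fronts). *For $k\ge1$, the equation $k(G*\psi-\psi)=\psi^3-\psi$ has an increasing solution $\psi_k$ with limits $\pm1$, unique up to translation. Put*
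$$X(k)=\int k\,(G*\psi_k^3-\psi_k^3)\,d(\psi_k^2).$$
*There are $k_1,k_2>1$ with $X(k_1)<0<X(k_2)$.*

PROOF. The equation says that $Z=G*\psi$ equals $\psi+(\psi^3-\psi)/k$, which is an odd, strictly increasing function of $\psi$. Write $\psi(Z)$ for the inverse function. The equation is then equivalent to $Z''=Z-\psi(Z)$, whose first integral is
$$(Z')^2=2\int_{-1}^Z(z-\psi(z))\,dz.$$
This gives existence and uniqueness. It also shows that $\psi_k$ can be taken odd, and that it then depends continuously on $k\in[1,\infty)$ in the uniform norm. So $X$ is continuous.

For $k=1$ we have $\psi^3=G*\psi$, so $X(1)=-\int G*(\psi-\psi^3)\,d(\psi^2)$. This is negative, because convolution with $G$ preserves the class of odd functions that are positive on $(0,\infty)$.

For large $k$, use the variable $y=x/\sqrt k$. By the first integral, $\psi_k\to\tanh(y/\sqrt2)$ locally in $C^2$, with uniformly bounded first and second derivatives. Also $k(G*\psi^3-\psi^3)=G*(\psi^3)_{yy}$, and $G$ tends to a point mass on this scale. Therefore
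$$X(k)\to\int_{-1}^12\psi\,(3\psi-9\psi^3+6\psi^5)\,d\psi=\frac8{35}.\qquad\square$$

Fix $k\in\{k_1,k_2\}$ and a small $\varepsilon>0$, and set
$$r=\frac{\varepsilon^2}6,\qquad a=\frac{1+r}{g_0}<1,\qquad \Pi=\Big(a-\frac{kr}{g_0}\Big)\delta_0+\frac{kr}{g_0}\,G.$$
The function $\varphi(u)=u-aF(u)$ decreases on a small interval around 1 and increases elsewhere. There is thus a unique triple $(u_-,u_+,b_0)$ with
$$u_-<u_+,\qquad\varphi(u_\pm)=b_0,\qquad\int_{u_-}^{u_+}(\varphi-b_0)\,dF=0.\tag{3.3}$$
It does not depend on $k$. Since $F''(1)=0$ and $F'''(1)=-g_0$, as $\varepsilon\to0$ we have
$$\varphi(1+\varepsilon\psi)=\varphi(1)+r\varepsilon(\psi^3-\psi+O(\varepsilon)),\qquad u_\pm=1\pm\varepsilon+o(\varepsilon),\qquad b_0=\varphi(1)+o(\varepsilon^3).\tag{3.4}$$

LEMMA 3.2 (Separating the scales). *There is a continuous increasing function $V$, with limits $u_\pm$, such that $V(0)=1+\varepsilon/2$ and $V=\Pi*F(V)+b_0$, for which the following holds. Write $m=F(V)$ and $g=F'(V)$. Define $S_1^\Pi,S_2^\Pi$ as before, with $(\Pi,m)$ in place of $(J,M)$. Then along some sequence of kernels, $I(J)$ converges to $c_\varepsilon+I_k$, where*
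$$I_k=\beta^2\int H(V,\Pi*g+\alpha_0)\,dV+\frac14\int\big(S_1^\Pi+S_2^\Pi-2\Pi*m^2\big)\,dg.$$
*The constants $c_\varepsilon$ and $\alpha_0\in[0,g_0]$ depend on $\varepsilon$ but not on $k$.*

PROOF. Let $G_\delta$ be kernels that converge to $G$ in $L^1$ as $\delta\to0$, with $\int|G_\delta'|$ bounded. Form $\Pi_\delta$ from $\Pi$ by replacing $G$ with $\delta^{-1}G_\delta(\cdot/\delta)$, and the point mass with a kernel supported in $[-\delta^2,\delta^2]$. Let $U_\delta$ be the front for
$$J_\delta=\Pi_\delta+(1-a)G_\delta.$$
We pass to subsequences as needed.

*The outer limit.* Translate so that $U_\delta(0)=u_1/2$, and let $U_\delta\to U^\circ$ pointwise. The limits $U^\circ(\pm\infty)$ are fixed points of $F$, so $U^\circ(-\infty)=0<U^\circ(\infty)$. Apply (3.2) with $J_\delta$, let $\delta\to0$, and then let $x_1\to-\infty$ and $x_2\to\infty$. This gives $\Psi(U^\circ(\infty))=0$, so $U^\circ(\infty)=u_2$.

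Put $b=(1-a)G*F(U^\circ)$, so that $b'>0$. At continuity points of $U^\circ$ we have $\varphi(U^\circ)=b$. Since $\varphi$ decreases near 1, $U^\circ$ must jump. Apply (3.2) with $\Pi_\delta$, let $\delta\to0$, and let continuity points $x_1,x_2$ approach a jump from its two sides. The values on the two sides of the jump then satisfy (3.3). Hence there is exactly one jump, from $u_-$ to $u_+$. Translate it to the origin.

It follows that $U^\circ$ is a function of $b$, and this function does not depend on $k$. The first integral of $b''=b-(1-a)F(U^\circ)$ now determines $b$. Thus $U^\circ$ does not depend on $k$.

*The inner limit.* Choose $x_\delta\to0$ with $U_\delta(x_\delta)=1+\varepsilon/2$. The atom of $\Pi$ has mass less than $1/g_0$, because $k>1$. Differentiating the equation for $U_\delta$ therefore gives $\sup U_\delta'=O(1/\delta)$. So $U_\delta(x_\delta+\delta x)\to V(x)$ locally uniformly, and $V=\Pi*F(V)+b_0$. The limits $V(\pm\infty)$ are zeros of $\varphi-b_0$, while $V(0)$ is not. These limits are thus distinct, and (3.1) shows that they satisfy (3.3). Since $G>0$, the function $V$ is strictly increasing.

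*The integral.* Write $I(J_\delta)=\int_0^{u_2}Q(U_\delta^{-1}(u))\,du$ and use bounded convergence. For $u\notin[u_-,u_+]$, the limit of the integrand involves only $U^\circ$, $G$ and $a$. For $u\in(u_-,u_+)$, the function $U_\delta$ converges to $V$ after steps drawn only from $\Pi_\delta$. Once a step is drawn from $G_\delta$, it converges to $U^\circ$, evaluated at the sum of such steps. The limiting integrand is therefore
$$\beta^2H(V,\Pi*g+\alpha_0)+\tfrac14F''(V)\big(S_1^\Pi+S_2^\Pi-2\Pi*m^2+\alpha_1\Pi*g+\alpha_2\Pi*m+\alpha_3\big),$$
with constants $\alpha_i$ that involve only $U^\circ$, $G$ and $a$.

Finally, $F''(V)\,dV=dg$. We have $\int\Pi*g\,dg=a\int g\,dg$ by (3.1), and $\Pi*m=V-b_0$. So the terms containing $\alpha_1,\alpha_2,\alpha_3$ do not depend on $k$. □

PROOF OF LEMMA 2.1. It remains to show that $I_{k_1}\ne I_{k_2}$ for small $\varepsilon$. Write $\equiv$ for equality up to terms independent of $k$ and errors $O(\varepsilon^8)$. Put $m_0=F(1)$ and $\mu=m-m_0$. The function $\mu^j$ has size and total variation $O(\varepsilon^j)$. The operator $L$ is convolution with a signed measure of mass 0 and total variation $O(\varepsilon^2)$.

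Let $A,B$ be smooth functions of $m$, with Taylor coefficients $A_j,B_j$ at $m_0$. Since $L\mu=\varphi(V)-b_0$, the quantity $\langle A,\mu\rangle$ does not depend on $k$. By (3.1),
$$\langle A,B\rangle\equiv(A_2B_3-A_3B_2)\,\langle\mu^2,\mu^3\rangle.\tag{3.5}$$
From $\mu=g_0(V-1)-g_0(V-1)^3/6+\cdots$ and $g=\beta Ve^{-V}$ we find that $g$ has no linear term, and we obtain these coefficients.

| Function | Coefficient of $\mu^2$ | Coefficient of $\mu^3$ |
|---|---|---|
| $g$ | $g_2=-1/(2g_0)$ | $g_3=1/(3g_0^2)$ |
| $V$ | $0$ | $1/(6g_0^3)$ |
| $g^2$ | $2g_0g_2$ | $2g_0g_3$ |
| $gm$ | $m_0g_2$ | $m_0g_3+g_2$ |
| $\int m\,dg$ | $m_0g_2$ | $m_0g_3+2g_2/3$ |

Write convolution with $\Pi$ as $a+L$. In terms that contain $L$ twice, each $g$ in the integrand may be replaced by $g_0$. Using $L^2m=LV-aLm$, we get
$$\int S_1^\Pi dg\equiv a\langle g^2,gm\rangle+g_0^2\langle g,V\rangle,$$
$$\int S_2^\Pi dg\equiv\frac a2\langle g^2,gm\rangle+a\Big\langle\int m\,dg,\;g^2\Big\rangle,$$
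$$-2\int\Pi*m^2\,dg\equiv-2\langle g,m^2\rangle.$$
By (3.5), the coefficients of $\langle\mu^2,\mu^3\rangle$ in these three lines converge, as $\varepsilon\to0$, to $5/(12g_0^2)$, $-1/(12g_0^2)$ and $8/(12g_0^2)$. Their sum is $1/g_0^2$.

For the first term of $I_k$, put $\omega(u)=\partial_\alpha H(u,aF'(u)+\alpha_0)$, and let $\Gamma$ be a primitive of $\beta^2\omega$. This term is $\equiv\langle\Gamma(V),g\rangle$. The coefficients of $\mu^2$ and $\mu^3$ in $\Gamma(V)$ are $\beta^2\omega'(1)/(2g_0^2)$ and $\beta^2(\omega+\omega'')(1)/(6g_0^3)$. Altogether,
$$I_k\equiv\Omega\,\langle\mu^2,\mu^3\rangle,\qquad 12g_0^2\,\Omega=3+e^2(\omega''+2\omega'+\omega)(1)+o(1),\tag{3.6}$$
where $\Omega$ does not depend on $k$.

We now bound $\Omega$ from below. At $u=1$,
$$\omega''+2\omega'+\omega=\big[(\partial_u+1)^2-ag_0\,\partial_\alpha\big]\,\partial_\alpha H.$$
Moreover,
$$\partial_\alpha H=\iint_{\ell<\tau}e^{-\ell}\sigma W\,d\ell\,d\tau-ff',\qquad W=P(N_0\ge2,\ N_\tau+N'=1).$$
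Put $s=1-e^{-\tau}$. The variables $N_0$ and $N_\tau$ share a Poisson part with mean $u(1-s)$, and each has an independent Poisson part with mean $us$. Hence
$$W=e^{-u-\alpha\sigma}\big[(us+\alpha\sigma)f(us)+u(1-s)(1-e^{-us})\big].$$
Since $(\partial_u+1)^2W=e^{-u}\partial_u^2(e^uW)$, at $u=1$ we obtain
$$(\partial_u+1)^2W=e^{-1-\alpha\sigma}\big[(s+\alpha\sigma)s^2f''(s)+2s^2f'(s)+(1-s)(2s-s^2)e^{-s}\big]\ge0,$$
$$-\partial_\alpha W=\sigma e^{-1-\alpha\sigma}\big[\alpha\sigma f(s)+(1-s)se^{-s}\big]\ge0.$$
Also $(\partial_u+1)^2(ff')=2e^{-2}$ at $u=1$. So (3.6) gives $12g_0^2\,\Omega\ge1-o(1)$, whatever the value of $\alpha_0$.

Finally, by (3.4), the function $\psi=(V-1)/\varepsilon$ satisfies
$$k(G*\psi-\psi)=\psi^3-\psi+o(1),\qquad\psi(0)=1/2.$$
Every subsequential limit is a nonconstant monotone solution of the equation in Lemma 3.1. It is continuous, and by (3.1) its limits are $\pm1$. Thus $\psi$ converges uniformly to a translate of $\psi_k$, and
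$$\langle\mu^2,\mu^3\rangle=\tfrac16g_0^4\,\varepsilon^7\,(X(k)+o(1)).$$
Lemma 3.1 and (3.6) now give $I_{k_2}-I_{k_1}\ge c\varepsilon^7$ for small $\varepsilon$. □

**4. The corrected mean-field equation (proof of Lemma 2.2).** A *chain* is a space-time path that avoids down marks and may jump to a neighbor at an up mark of that neighbor. If two copies of the process use the same marks, then every discrepancy between them is joined by a chain to an initial discrepancy. The expected number of chains from $(z,0)$ to $(y,\tau)$ is $K_\tau(z,y)$, where $K_\tau=e^{\tau(D\lambda P-1)}$. Factoring over coordinates gives, uniformly in $z$ and in $\tau\le10T$,
$$K_\tau(0,z)=e^{-\tau}\prod_{i=1}^d\sum_{j\ge0}\frac{(\lambda\tau)^{|z_i|+2j}}{j!\,(|z_i|+j)!}=(1+o(1))\,e^{-\tau}\frac{(\lambda\tau)^{|z|}}{\prod_i|z_i|!}.\tag{4.1}$$

Let $c(z,\eta)$ be the flip rate at $z$, and let $(\mathcal F_s)$ be the natural filtration. Start from a deterministic configuration. Comparison with independent flips gives $\mathbb P(\eta_s(z)=1)\le\lambda+e^{-s}$. Hence, for $t\in[T/2,3T]$,
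$$\mathbb E\,c(z,\eta_{t-\tau})\le3\lambda e^{\tau}.\tag{4.2}$$
Let $\nabla X(z)$ be the largest change in a function $X$ caused by a flip at $z$. The covariation of the martingales $\mathbb E[X(\eta_t)\mid\mathcal F_s]$ and $\mathbb E[Y(\eta_t)\mid\mathcal F_s]$ gives
$$|\mathrm{Cov}(X(\eta_t),Y(\eta_t))|\le\int_0^t\sum_z\mathbb E\,c(z,\eta_{t-\tau})\,(K_\tau\nabla X)(z)\,(K_\tau\nabla Y)(z)\,d\tau.\tag{4.3}$$

Say that a function $X$ with $|X|\le C$ is *attached* to a set $S$ of at most three sites if
$$\nabla X(v)\le C\sum_{z\in S}\sum_{y\sim z}K_{\tau_z}(v,y)$$
for some bounded times $\tau_z\geq0$. An example is the probability of an event defined by the variables $N_{\tau_z}(z)$, $z\in S$, viewed as a function of the initial configuration.

LEMMA 4.1 (Factorization). *Let $t\in[T/2,3T]$, and evaluate all functions at $\eta_t$. If $X$ and $Y$ are attached to disjoint sets, then $\mathrm{Cov}(X,Y)=O(1/D)$. If $Y$ is attached to a set not containing $z$, and does not depend on $\eta(z)$, then $\mathrm{Cov}(\eta(z),Y)=o(1/D)$.*

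PROOF. By (4.2), the right side of (4.3) is at most
$$3\lambda\int_0^t e^\tau\sum_{v,v'}\nabla X(v)K_{2\tau}(v,v')\nabla Y(v')\,d\tau.$$
Let $z\ne z'$. Among the pairs $y\sim z$, $y'\sim z'$, at most two have $y=y'$ and at most $3D$ have $y\sim y'$. So (4.1) gives
$$\sum_{y\sim z}\sum_{y'\sim z'}K_\tau(y,y')\le C(1+\tau)^2e^{-\tau},$$
which proves the first claim.

For the second, omitting $v'=z$ leaves sums of the form
$$\sum_{y\sim z'}\big[K_{2\tau+\tau'}(z,y)-K_{2\tau}(z,z)K_{\tau'}(z,y)\big],$$
with $z'\ne z$ and $\tau'$ bounded. The term $y=z$, if present, is $o(1)e^{-2\tau}$. The others add up to $O((1+\tau)^2e^{-2\tau}/D)$. □

We need a second martingale formula. Let $X$ be a function of the spins at a site $x$ and its neighbors, with $|X|\le C$. Let $\Phi$ be its multilinear extension, and put $p_y(s)=\mathbb P(\eta_t(y)=1\mid\mathcal F_s)$. A flip at $z$ at time $s=t-\tau$ changes the vector $p$ by $\pm\Delta^z$, where $0\le\Delta^z_y\le K_\tau(z,y)$. Since $p(s)$ is a martingale, Taylor's formula gives
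$$\mathbb EX(\eta_t)-\Phi(p(0))=\int_0^t\sum_z\sum_{y\ne y'}\mathbb E\Big[c(z,\eta_s)\Delta^z_y\Delta^z_{y'}\int_0^1(1-v)\,\partial_y\partial_{y'}\Phi(p(s)\pm v\Delta^z)\,dv\Big]ds.\tag{4.4}$$
The second derivatives of $\Phi$ are bounded, and $\sum_{y\ne y'}K_{2\tau}(y,y')\le C(1+\tau)^2e^{-2\tau}$. By (4.2), the right side is $O(1/D)$. Stopping the integral at time $s$ shows in the same way that $\mathbb E\Phi(p(s))=\Phi(p(0))+O(1/D)$.

Each $p_y(0)$ is $O(1/D)$. Poisson approximation for independent variables therefore gives:
$$\text{the law of }N_t(x)\text{ is within }O(1/D)\text{ of Poisson}(Pm_t(x))\text{ in total variation.}\tag{4.5}$$
Since
$$\partial_tm_t(x)=-m_t(x)+D\lambda\,\mathbb P(\eta_t(x)=0,\ N_t(x)\ge2),\tag{4.6}$$
this proves Lemma 2.2(i) for deterministic initial configurations.

For a product measure with density at most $4/D$, the mean flip rates are $O(1/D)$ at all times. Revealing the initial spins one at a time adds to (4.4) a term of size at most $CD^{-1}\sum_{y\ne y'}K_{2t}(y,y')=O(1/D)$. So part (i) holds in that case too.

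For the rest of this section assume (2.2). By passing to a subsequence, we may suppose that $\xi$ converges in $[-\infty,\infty]$. Put
$$u=U(\xi),\qquad\alpha=J*g(\xi),\qquad\bar u(z)=U(\xi+n\cdot z),\qquad N=N_t(0).$$
Let $\mathbb P^0$ be the law of the process with the up marks at the origin deleted. All the estimates above remain valid under $\mathbb P^0$. Deleting these marks changes $m_s(z)$, for $z\ne0$, by at most $D\lambda\int_0^sK_\tau(0,z)\,d\tau=O(1/D)$. So (2.2) also holds under $\mathbb P^0$.

LEMMA 4.2 (Correlations that avoid the origin).
$$\mathbb P^0(N\ge2)=f(\mathbb E^0N)+\frac{f''(u)}{4D}\big(S_1+S_2-2J*M^2\big)(\xi)+o(1/D).$$

PROOF. Apply (4.4) with $X=1_{\{N\ge2\}}$. The explicit formula for independent spins gives
$$\Phi(p(0))=f(\mathbb E^0N)-\tfrac12f''(\mathbb E^0N)\sum_yp_y(0)^2+O(D^{-2}).$$
This accounts for the term containing $J*M^2$.

On the right side of (4.4), each pair $(y,y')$ contributes at most $C\lambda^3\tau^2e^{-\tau}$ to the integrand. We may therefore fix $\tau$, use dominated convergence, and discard the pairs with $y'=-y$.

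For the other pairs put $w=y+y'$, so that $0,y,w,y'$ form a square. By (4.1),
$$\sum_zK_\tau(z,y)K_\tau(z,y')=K_{2\tau}(y,y')=(4+o(1))(\lambda\tau)^2e^{-2\tau}.$$
Each corner of the square contributes $(1+o(1))(\lambda\tau)^2e^{-2\tau}$ to this sum, so all other $z$ are negligible. The corner $z=0$ is negligible too, since its mean flip rate is at most $e^{-s}$.

Let $z\in\{y,w,y'\}$. By comparison with independent flips, we may suppose that the other three corners are vacant at time $s$. Let $\zeta$ be $\eta_s$ with all four corners emptied, and let $\mathbb P^0_\zeta$ refer to the process started from $\zeta$. Uniformly in $\zeta$, we have $\Delta^y_y=e^{-\tau}+o(1)$ and
$$\Delta^w_y=\lambda e^{-\tau}\int_0^\tau\mathbb P^0_\zeta(N_v(y)=1)\,dv+o(\lambda),$$
$$\Delta^y_{y'}=\lambda^2e^{-\tau}\iint_{0<v<v'<\tau}\mathbb P^0_\zeta(N_v(w)=1,\ N_{v'}(y')=1)\,dv\,dv'+o(\lambda^2).$$
To see this, note that by (4.1) chains along paths that are not shortest contribute only to the error terms. So do additional up marks at the corners. The only shortest path from $y$ to $y'$ that avoids the origin passes through $w$. Along a shortest path, an up mark transmits the discrepancy exactly when the lower process has one occupied neighbor there. In that case the mark has no effect on the lower process.

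We may replace the second derivative in (4.4) by $X_0=\partial_y\partial_{y'}\Phi(p)$, with $p$ computed from $\zeta$. Indeed, $X_0$ does not involve $p_y$ or $p_{y'}$, and a flip at $z$ changes the other coordinates by $O(1/D)$ in total. The function $X_0$ is attached to the origin. As a function of $p$, it is the multilinear extension of $1_{\{\tilde N=0\}}-1_{\{\tilde N=1\}}$, where $\tilde N$ counts the remaining neighbors. So the remark after (4.4) gives $\mathbb E^0X_0=f''(u)+o(1)$.

Up to a term with mean $O(\lambda^2)$, we have $c(z,\eta_s)=\eta_s(z)+\lambda1_{\{N_s(z)\ge2\}}$. Lemma 4.1 now factors the expectation in (4.4). Applied at time $s+v$, it also factors the mean of the joint probability in $\Delta^y_{y'}$.

By (2.2) and (4.5), the following estimates hold in probability for a uniformly chosen pair $(y,y')$. The mean flip rate at $z$ is $(2\bar m(z)+o(1))/D$. Each event $\{N_v(x)=1\}$ contributes a factor $f'(\bar u(x))+o(1)$. Integrating over $\tau$, we find that the contribution of $z=w$ is, to leading order,
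$$\frac{f''(u)}{D^3}\,\bar m(w)F'(\bar u(y))F'(\bar u(y'))\int_0^\infty\tau^2e^{-2\tau}d\tau.$$
That of $z=y$ is
$$\frac{f''(u)}{D^3}\,\bar m(y)F'(\bar u(w))F'(\bar u(y'))\int_0^\infty\frac{\tau^2}2e^{-2\tau}d\tau,$$
and $z=y'$ is symmetric. The two integrals equal $1/4$ and $1/8$. Summing over ordered pairs gives $f''(u)(S_1+S_2)(\xi)/(4D)+o(1/D)$. □

LEMMA 4.3 (Effect of the origin). *We have $\mathbb EN-\mathbb E^0N=O(1/D)$. For $Y=(1-\eta_t(0))1_{\{N\ge2\}}-f'(u)N$,*
$$\mathbb EY-\mathbb E^0Y=\lambda H(u,\alpha)+o(1/D).$$

PROOF. Let $\mathbb E^{(\tau)}$ refer to the process with a single up mark at the origin, at time $t-\tau$. Two or more up marks at the origin have probability $O(\lambda^2T^2)$, and $N$ has bounded moments given these marks. Hence
$$\mathbb EY-\mathbb E^0Y=\lambda\int_0^t(\mathbb E^{(\tau)}Y-\mathbb E^0Y)\,d\tau+O(\lambda^2T^2).$$
By (4.1), the integrand is at most $C(1+\tau)e^{-\tau}$ in absolute value. The same holds with $N$ in place of $Y$, which proves the first claim. It remains to find the limit of the integrand for fixed $\tau$.

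The process $N_s(0)$ decreases by one at rate $N_s(0)$. When $\eta_s(0)=i$, it increases by one at rate
$$\Lambda_s^i=\lambda\sum_{y\sim0}(1-\eta_s(y))\,1_{\{N_s(y)-\eta_s(0)\ge2-i\}}.$$
Consider $s\in[t-S,t]$, with $S>\tau$ fixed. Dropping the factors $1-\eta_s(y)$ changes $\Lambda^i_s$ by $O(1/D)$ in $L^1$. By (4.1), so does deleting the mark at the origin. Lemma 4.1, (4.5) and (2.2) then show that $\Lambda_s^i-(u+i\alpha)\to0$ in $L^1$.

So on $[t-S,t]$ we can couple $N_s(0)$, with failure probability $o(1)$, to an infinite-server queue. This queue has arrival rate $u$, with extra arrivals at rate $\alpha$ while the origin is occupied. The effect of its initial state vanishes as $S\to\infty$. Under $\mathbb P^0$ the same holds without the extra arrivals.

The up mark produces a birth exactly when the queue has at least two customers. The particle then lives for an exponential time $\ell$. Given $\ell$, the number of extra customers present at time $t$ is Poisson with mean $\alpha\sigma$. Since $\iint e^{-\ell}\sigma\,d\ell\,d\tau=1$, integration over $\tau$ gives $H(u,\alpha)$. □

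PROOF OF LEMMA 2.2(ii). Under $\mathbb P^0$, the origin is occupied at time $t$ with probability at most $e^{-t}$. Also
$$f(\mathbb E^0N)+f'(u)(\mathbb EN-\mathbb E^0N)=f(\mathbb EN)+o(1/D),$$
and $\mathbb EN=Pm_t(0)$. Insert Lemmas 4.2 and 4.3 into (4.6). □

**5. Half-spaces advance (proof of Lemma 2.3).** Lemma 2.2 covers only a time interval of length $3T$, while the fronts move at speed of order $1/D$. We will join many such intervals, using the fact that successive forecasts almost agree. Put
$$m^k_t(z)=D\,\mathbb P(\eta_t(z)=1\mid\mathcal F_{kT}).$$

LEMMA 5.1 (Successive forecasts agree). *For every initial configuration, the following event $\mathcal G$ has probability at least $1-e^{-D^3}$:*
$$|m^{k+1}_t(z)-m^k_t(z)|\le D^{-2}\quad\text{for all }z\in B_R,\ 0\le kT\le2t_*,\ t\in[(k+\tfrac32)T,(k+3)T].$$

PROOF. Fix $z,k,t$, and consider the martingale $D\,\mathbb P(\eta_t(z)=1\mid\mathcal F_s)$ for $s\in[kT,(k+1)T]$. By (4.1), its jumps are at most $2De^{-T/2}$. Its predictable quadratic variation is at most $D^2\int_{T/2}^{3T}K_{2\tau}(0,0)\,d\tau\le D^2e^{-T}$. By Bernstein's inequality for martingales, it moves by $D^{-3}$ or more with probability at most $2\exp(-cD^{-4}e^{T/2})$.

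The forecasts are Lipschitz in $t$ on the given range, so it suffices to consider a grid of times with mesh $D^{-3}$. The union bound has $e^{O(D\log D)}$ terms. □

For $t=(k+2+v)T$, with $v\in[0,1]$, we now redefine
$$m_t=(1-v)m_t^k+v\,m_t^{k+1}.$$
This field is continuous in $t\ge2T$, takes values in $[0,5]$, and satisfies $m_{kT+2T}=\hat m_{\eta_{kT}}$. By the Markov property, Lemma 2.2 applies to each $m^k$. On $\mathcal G$, at sites of $B_{R/2}$,
$$\mathcal Nm=(1-v)\mathcal Nm^k+v\,\mathcal Nm^{k+1}+O(D^{-2}),$$
where time derivatives are taken from the left. For fixed $\tau$, and $t-\tau\geq2T$, both $m^k_{t-\tau}$ and $m^{k+1}_{t-\tau}$ are within $2D^{-2}$ of $m_{t-\tau}$. Hence on $\mathcal G$ the field $m$ satisfies the conclusion of Lemma 2.2(i). It also satisfies part (ii), centered at any site of $B_{R/2}$, provided that $t-2T\to\infty$.

LEMMA 5.2 (Corrector). *Let $\mathcal L\chi=g\,(J*\chi)-\chi$. If $A$ is continuous on $[-\infty,\infty]$ and $\int A\,dU>0$, then there is a smooth $\chi$, with $\chi'$ of compact support, such that $\inf(\mathcal L\chi+A)>0$.*

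PROOF. Such functions $\chi$ are dense in $C[-\infty,\infty]$. If the claim fails, the Hahn–Banach theorem gives a probability measure $\nu$ on $[-\infty,\infty]$ with $\nu(A)\le0$ and $\nu(\mathcal L\chi)=0$ for all $\chi$. Since $g(\pm\infty)<1$, it has no mass at $\pm\infty$. It therefore has a continuous density, which solves $w=J*(gw)$.

The function $U'$ solves the same equation. Subtract a multiple of $U'$ from the density, to get an integrable solution $w$ with $w(0)=0$. We have $|w|\le J*(g|w|)$. Both sides have the same integral against $M'>0$, because $g\,(J*M')=M'$. So equality holds everywhere, and the zero of $w$ propagates to the whole line. Thus $\nu$ is a positive multiple of $dU$, which contradicts $\nu(A)\le0$. □

Let $\mathcal Z=\{z\in B_{R/3}:n\cdot z\ge D^2\}$.

LEMMA 5.3 (Fronts move). *Start from $\zeta$. On $\mathcal G$, uniformly for $|z|\le2D^5$ and $t\in[t_*/3,2t_*]$:*

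(a) *if $\kappa>\kappa(J)$ and $\hat m_\zeta\ge u_2-q_0/2$ on $\mathcal Z$, then $m_t(z)\ge u_2-o(1)$;*

(b) *if $\kappa<\kappa(J)$ and $\hat m_\zeta\le q_0/2$ on $\mathcal Z$, then $m_t(z)=o(1)$.*

PROOF. (a) By Lemma 5.2, choose $\chi$ and $c_0>0$ with $\mathcal L\chi+Q^\kappa\ge c_0(1+M')$. We use a subsolution of the type introduced by Fife and McLeod (1977):
$$\underline m_t(z)=M(\xi)+\frac{\chi(\xi)}D-q(t)-\pi(z,t),\qquad\xi=n\cdot z+\theta(t),$$
where
$$q(t)=q_0e^{-\gamma(t-2T)},\qquad\theta'=\frac{c_0}D-C_0q,\qquad\theta(2T)=-2D^2,\qquad\pi(z,t)=e^{4t}\sum_{i=1}^de^{|z_i|-R/4}.$$
Use (2.1), the Lipschitz continuity of $F'$, and $g_0P\pi\le\beta\pi$. These give
$$\mathcal N\underline m\le\frac{c_0M'-\mathcal L\chi+o(1)}D+\big[F(U)-F(U-q)-(1-\gamma)q-C_0qM'\big]+O(q/D)-\pi.$$
Where $U$ is within $q_0$ of $0$ or of $u_2$, the bracket is at most $-\gamma q$. Elsewhere $M'$ is bounded below, so the same bound holds if $C_0$ is large. Therefore
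$$\mathcal N\underline m\le\frac{Q^\kappa(\xi)-c_0/2}D-\frac{\gamma q}2-\pi.\tag{5.1}$$

Put $Y=m-\underline m$. Then $Y>0$ outside $B_{R/3}$ at all times, and $Y>0$ everywhere at time $2T$. We claim that $Y>0$ up to time $2t_*$. Suppose that this fails for infinitely many $d$, each time for some realization in $\mathcal G$. Let $(x,t)$ be a first zero of $Y$. Since $F$ is monotone,
$$\mathcal Nm\le\mathcal N\underline m\qquad\text{at }(x,t).\tag{5.2}$$

As $\mathcal Nm=O(1/D)$, (5.1) gives $q(t)+\pi(x,t)=O(1/D)$. In particular $t-2T\to\infty$. At bounded distances from $x$, and at times a bounded amount before $t$, we then have $\underline m(z)=M(n\cdot z+\theta(t))+O(1/D)$. In this region $Y\ge0$. Since $F'(u)\ge cu$ on bounded subsets of $[0,\infty)$, we also have
$$\partial_tY\ge-Y+F(Pm)-F(P\underline m)-C/D\ge-Y+c(PY)^2-C/D.$$

Put $y_j(s)=P^jY_s(x)$. By Jensen's inequality,
$$y_j'\ge-y_j+cy_{j+1}^2-C/D.$$
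Each $y_j$ is nonnegative and Lipschitz. So $y_j(t)\to0$ implies both that $y_{j+1}(t)\to0$ and that $y_j(t-\tau)\to0$ for each fixed $\tau$. Starting from $y_0(t)=0$, we obtain (2.2), centered at $x$. Lemma 2.2(ii) now gives $\mathcal Nm=(Q^\kappa(\xi)+o(1))/D$ at $(x,t)$. This contradicts (5.1) and (5.2), and proves the claim.

In the region of the statement, $\xi\ge cD^6$ and $q+\pi=o(1)$. This proves (a).

(b) Apply Lemma 5.2 to $-Q^\kappa$, and choose $\chi$ with $\mathcal L\chi+Q^\kappa\le-c_0(1+M')$. Use the supersolution
$$M(\xi)+\frac{\chi(\xi)}D+q+\pi,\qquad\xi=-n\cdot z-\theta(t).$$
By Lemma 2.2(i), comparison with $y'=F(y)-y+C/D$ on $[T,2T]$ shows that $\hat m_\zeta\le u_2+o(1)$ everywhere. So the supersolution lies strictly above $m$ at time $2T$. Lemma 2.2(ii) holds with $-n$ in place of $n$, by reflection. The proof of (a) now applies, with $Y$ equal to the supersolution minus $m$. □

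PROOF OF LEMMA 2.3. An exponential moment bound gives, for all $\tau$ and $L$,
$$\sum_{|v|\ge L}K_\tau(0,v)\le e^{10\tau-L}.\tag{5.3}$$

We first check the hypotheses of Lemma 5.3. If all sites of $\mathcal A$ are active, then hypothesis (a) holds by attractivity. If they are all vacant, then hypothesis (b) follows from (5.3), since $\mathcal Z$ is at distance at least $cD^2$ from the complement of $\mathcal A$.

For the product measures, Lemma 2.2(i) shows that the scaled density solves $y'=F(y)-y+O(1/D)$, with $y(0)=u_1\pm\varepsilon$. So $\mathbb E\hat m_{\eta_0}$ equals $u_2+o(1)$ or $o(1)$, respectively. The squares of the largest possible effects of the initial spins on $\hat m_{\eta_0}(z)$ sum to at most $D^2K_{4T}(0,0)\le2D^2e^{-4T}$. By the bounded differences inequality, the hypothesis of Lemma 5.3 holds with probability at least $1-e^{-D^3}$.

In case (a), Lemma 5.3 gives $\hat m_{\eta_{t_*}}(0)=m_{t_*+2T}(0)\ge u_2-o(1)$ on $\mathcal G$. By (5.3), emptying the complement of $B_R$ changes this forecast by $o(1)$. So the origin is active at time $t_*$.

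In case (b), we must pass from a small forecast to actual vacancy. Fix an initial configuration that satisfies the hypothesis of Lemma 5.3(b), and put
$$a_t(z)=D\,\mathbb P(\eta_t(z)=1),\qquad b_t(z)=D\lambda\,\mathbb P(\eta_t(z)=0,\ N_t(z)\ge2).$$
Then $\partial_ta=-a+b$, and the mean flip rate is $(a+b)/D$. Bound $1_{\{N\ge2\}}$ by $N(N-1)/2$, condition on $\mathcal F_{kT}$ with $t-kT\in[2T,3T)$, and use (4.3). This gives
$$b_t(z)\le2\,\mathbb E\big[(Pm^k_t(z))^2\big]+\frac2D\int_0^{3T}\sum_v(a+b)_{t-\tau}(v)\sum_{\substack{y,y'\sim z\\y\ne y'}}K_\tau(v,y)K_\tau(v,y')\,d\tau.$$

Let $|z|\le D^5$ and $t\in[t_*/2,t_*]$. By Lemma 5.3, the first term is at most $o(1)Pa_t(z)+50e^{-D^3}$. In the second term, the weights multiplying $a+b$ have total mass $O(1/D)$. By (5.3), the sites with $|v-z|\ge D^3$ contribute at most $e^{-D^3/2}$.

For $0\le i\le D^2$, let $\Theta_i$ be the supremum of $a+b$ over $|z|\le D^5-iD^3$ and $t\in[t_*/2+4iT,t_*]$. Since $a_t\le e^{-T}a_{t-T}+\sup_{[t-T,t]}b$, we get
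$$\Theta_{i+1}\le o(1)\,\Theta_i+e^{-D^3/3},\qquad\Theta_0\le9,$$
uniformly in $i$. Hence $a_{t_*}(0)\le\Theta_{D^2}\le e^{-2D^2}$, which proves (b). □

**6. Stability (proof of Lemma 2.4).** The argument is a variant of the Toom cycles of Swart, Szabó and Toninelli (2022), which go back to Toom (1980). The difference is that we erase loops between errors that are merely close. This takes care of the dependence between errors.

For each bad point that is not an error, choose one parent of each kind. Call the edge to the parent in $x+\mathcal A$ positive, and the other edge negative. Unfolding the ancestry of a bad point gives a finite binary tree whose leaves are errors. Order the leaves by placing positive branches first.

We walk around this tree as follows. Descend from the root to the first leaf along positive edges. To pass from a leaf to the next one, ascend along negative edges, jump between the two parents of a vertex, and descend along positive edges. From the last leaf, ascend to the root along negative edges. Every step along an edge increases $n\cdot x$ by at least 1. There is exactly one jump between consecutive leaves.

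Now suppose that there is a trail from $(0,k)$ to level $k-i$. Join the walks of its successive points by jumps, to form an outgoing walk. Do the same with the points in reverse order, to form a returning walk. Each of these two walks still has exactly one jump between consecutive leaves, and none before its first leaf or after its last.

Shorten each walk by the following rule. Keep the first leaf. Jump from it to the last leaf of the walk that is close to it. Follow the walk to the next leaf, keep that leaf, and repeat. No two leaves kept in the same walk are close. Let $j\ge1$ be the larger of the two numbers of kept leaves.

Together, the shortened walks form a closed walk with at most $4j$ jumps, each of $\ell^\infty$ length at most $4R$. The total change of $n\cdot x$ along it is zero. So it has at most $16jR\|n\|_1$ steps along edges. As $\|n\|_1\le\varrho d$, its total $\ell^\infty$ length is at most $\Lambda j$, where $\Lambda=D^{18}$. It reaches level $k-i$, so $j\ge i/\Lambda$.

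We have found a sequence of $j$ errors, no two of them close, whose successive distances, starting from $(0,k)$, sum to at most $\Lambda j$. By the arithmetic-geometric mean inequality, the number of possible sequences is at most
$$\binom{\Lambda j+j}{j}(2\Lambda+1)^{(d+1)j}\le e^{CjD\log D}.$$
Multiply by $(2e^{-D^2})^j$ and sum over $j\ge\max(1,i/\Lambda)$. □

**7. Related results, notes.**

(1) The constant $\beta$ is given by an equal-area rule. A rule of this kind also governs the sexual reproduction model with fast stirring [Durrett and Neuhauser (1994)]. It does not distinguish between directions, which is why the term of order $1/D$ is needed here.

(2) Attractivity extends Theorem 1.1(ii), and the stability of the empty state in Theorem 1.2, to all $\lambda\le\lambda_+$. In particular they hold on a neighborhood of $\lambda_c$. This does not prove that the transition at $\lambda_c$ is discontinuous, which is another question of Chatterjee and Durrett (2013).

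(3) We have proved only a lower bound on $\bar\lambda-\lambda_c$, and we have not computed how large $d$ must be. The question of Mountford and Schonmann remains open for small $d\ge3$. For nonrigorous results on the dependence on $d$ in a related model, see Wang, Liu and Evans (2012).
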